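\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prb}{\mathbb{P}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\lb}{\langle}
\newcommand{\rb}{\rangle}

\title{On unique ergodicity for the weakly damped, stochastically-driven
KdV equation via elementary $L^2$ estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Glatt-Holtz, Martinez and Richards proved that the periodic Korteweg-de Vries
(KdV) equation with arbitrary positive damping and white-in-time forcing has at
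most one invariant measure on $H^2$, provided that the noise reaches
sufficiently many Fourier modes. We give a short proof of this theorem which
uses no integral of motion other than the $L^2$ norm. Two solutions are nudged
toward each other, and It\^o's formula is applied to an explicit cubic
functional and an explicit quartic one. This yields a Foias-Prodi estimate that
holds almost surely with an exponential rate, and uniqueness then follows from
the theorems of Girsanov and Birkhoff. The number of modes required depends only
on the damping and on the $L^2$ norms of the forces.
\end{abstract}

{\small\noindent\textbf{Keywords:} stochastic KdV equation, unique ergodicity,
Foias-Prodi estimate, asymptotic coupling, normal forms.}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper concerns the invariant measures of the equation
\begin{align}\label{eq:kdv}
  du+(uDu+D^3u+\gamma u)\,dt=f\,dt+\sigma\,dW,\qquad u(0)=u_0,
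\end{align}
for real, mean-zero functions on $\T=\R/2\pi\Z$. Here $D=\partial_x$, the damping
$\gamma>0$ is arbitrary, $f$ does not depend on time, and
$\sigma W=\sum_j\sigma_jW_j$ for independent standard Brownian motions $W_j$.

The damping in \eqref{eq:kdv} is no stronger on high frequencies than on low
ones. It is therefore not evident that control of finitely many modes can bring
two solutions together, as the coupling approach to uniqueness requires. This
difficulty was overcome in \cite{GMR}, whose central result is unique ergodicity
for every $\gamma>0$ when enough modes are stochastically forced. Our purpose is
to prove that theorem by a shorter and more elementary argument.

\subsection{Literature Review}

The proof in \cite{GMR} relies on the higher integrals of motion of KdV. These
give moment and tail bounds in $H^2$, which control the coefficients in an $H^1$
estimate for the difference between a solution and a nudged copy of it. That
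estimate uses a modified Hamiltonian going back to Ghidaglia \cite{Ghi88}. The
outcome is an estimate of Foias-Prodi type \cite{FP67} which holds in
expectation, up to suitable stopping times, as in earlier work of Debussche and
Odasso on the Schr\"odinger equation \cite{DO05}. A further argument converts it
into synchronization with positive probability. We know of no other proof of the
theorem.

Like \cite{GMR}, we use asymptotic coupling
\cite{Hai02,Mat02,HMS11,GHMR17} with a nudging control
\cite{AOT14,JST17}. Nudging two solutions toward each other was studied for the
deterministic Navier-Stokes equations in \cite{CFMV24}, under the name of mutual
nudging. Our two functionals are normal form corrections in the sense of Shatah
\cite{Sha85}. For periodic KdV this method was developed in
\cite{CKSTT03,BIT11,ET13}, and with additive noise in \cite{GOSW26}. Cubic
corrections to the energy are also familiar from well-posedness theory; see
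e.g.\ \cite{Kwo08}. The $L^4$ bound in Section~\ref{sec:L4} is a time-averaged
substitute for Bourgain's Strichartz estimate \cite{Bou93}.

Two recent works are close in spirit. Chen, Xiang, Zhang and Zhao \cite{CXZZ26}
prove exponential mixing for damped KdV with bounded, localized noise. They
obtain decay of high frequencies from a normal form for the linearized equation,
combined with estimates in Bourgain spaces; white-in-time noise is not covered.
Liu, Lu and Shi \cite{LLS26} treat a white-forced Schr\"odinger equation. They
work with the logarithm of the distance between solutions, and they use a
four-wave It\^o identity to study regularity. No result of either paper is used
here.

\subsection{Overview of Main Results}

Let $\|\cdot\|$ denote the $L^2$ norm, let $P_N$ be the projection onto the modes
$|k|\le N$, and let $\mathcal{R}(\sigma)$ be the range of the noise. Precise
definitions are in Section~\ref{sec:background}. We first consider the pair of
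equations
\begin{align}\label{eq:pair}
\begin{split}
  du+(uDu+D^3u+\gamma u)\,dt&=(f+g)\,dt+\sigma\,dW,\qquad u(0)=u_0,\\
  dv+(vDv+D^3v+\gamma v)\,dt&=(f-g)\,dt+\sigma\,dW,\qquad v(0)=v_0,
\end{split}
\end{align}
where $g$ is a finite-dimensional control.

\begin{Thm}[Almost sure Foias-Prodi estimate]\label{thm:FP}
For all $\gamma,A>0$ there is an integer $N=N(\gamma,A)$ with the following
property. Let $f\in H^2$ and $\sigma\in\bH^2$ satisfy $\|f\|+\|\sigma\|\le A$,
and let $u_0,v_0\in H^2$. Then there is an adapted, piecewise constant process
$g$ with values in $P_NL^2$ such that \eqref{eq:pair} has a global solution,
continuous in $H^2$, and
\begin{align}\label{eq:FP}
  \limsup_{t\to\infty}\frac1t\log\bigl(\|u(t)-v(t)\|^2+\|g(t)\|^2\bigr)
  \le-\gamma\qquad\text{almost surely.}
\end{align}
\end{Thm}

The main theorem is a direct consequence.

\begin{Thm}[Unique ergodicity for arbitrary damping]\label{thm:main}
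Let $\gamma,A,f,\sigma$ and $N=N(\gamma,A)$ be as in Theorem~\ref{thm:FP}. If
$\mathcal{R}(\sigma)\supset P_NL^2$, then \eqref{eq:kdv} has at most one
invariant probability measure on $H^2$.
\end{Thm}

This contains \cite[Theorems 1.5 and 6.1]{GMR}, where the threshold is stated as
$N(\gamma,\|f\|_{H^1},\|\sigma\|_{L^2})$. Here only $L^2$ norms enter. If the
forces are smoother, uniqueness on $H^m$, $m>2$, follows as well, since an
invariant measure on $H^m$ is also one on $H^2$. We do not revisit the results of
\cite{GMR} on higher Sobolev moments, on existence and regularity of invariant
measures, or on mixing for large $\gamma$.

\subsection{Framework and Proof Strategy}

Put $q=(u+v)/2$ and $r=(u-v)/2$. The obstacle in the $L^2$ balance for $r$ is the
term $\int(Dq)r^2$. It is, up to milder terms, a time derivative: if $z=D^{-1}r$,
then the dispersive part of the equation contributes exactly $-3\int(Dq)r^2$ to
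the evolution of $\int qz^2$. Subtracting $\frac13\int qz^2$ from $\|r\|^2$
therefore removes it. Every remaining term contains a factor $z$, which is small
when $r$ lives on high frequencies. Nudging the low frequencies with strength
$\lambda$ then leaves a growth rate
\[
  -2\gamma+\frac{C}{\lambda}\bigl(\|uv\|^2+\text{powers of }\|u\|,\|v\|+1\bigr).
\]
This is carried out in Section~\ref{sec:FP}.

We thus need the time average of the bracket to be $o(\lambda)$, and this is why
both solutions are nudged. Mutual nudging dissipates $\|u\|^2+\|v\|^2$, so the
$L^2$ bounds are uniform in $\lambda$. A second normal form then shows that
$\|uv\|^2$ has average $O(\sqrt\lambda)$. These two facts are proved in
Section~\ref{sec:Lyapunov}. Since \eqref{eq:FP} holds with probability one, the
deduction of Theorem~\ref{thm:main} in Section~\ref{sec:unique} is brief.

\section{Mathematical Background and Notation}\label{sec:background}

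\subsection{The Functional Setting}

We write $\int$ for the mean value over $\T$, $\lb\cdot,\cdot\rb$ for the
corresponding inner product, and $\|\cdot\|_p$ for the $L^p$ norm. Thus
$\|y\|^2=\sum_k|y_k|^2$ for $y=\sum_ky_ke^{ikx}$. The spaces $L^2$ and $H^2$
consist of real functions of mean zero, and $D^{-1}$ is the mean-zero primitive.
For $y\in L^2$, Parseval's identity and the Cauchy-Schwarz inequality give
\begin{align}\label{eq:primitive}
\begin{gathered}
  \|D^{-1}y\|\le\|y\|,\qquad \|D^{-1}y\|_\infty\le2\|y\|,\\
  \|D^{-1}(y-P_Ny)\|\le N^{-1}\|y\|,\qquad
  \|D^{-1}(y-P_Ny)\|_\infty\le2N^{-1/2}\|y\|.
\end{gathered}
\end{align}
We write $\sigma\in\bH^2$ when $\sum_j\|\sigma_j\|_{H^2}^2<\infty$, and we set
$\|\sigma\|^2=\sum_j\|\sigma_j\|^2$. We identify $\sigma$ with the operator
$x\mapsto\sum_jx_j\sigma_j$ on $\ell^2$, whose range is $\mathcal{R}(\sigma)$.
Also $\lb y,\sigma\rb\,dW=\sum_j\lb y,\sigma_j\rb\,dW_j$.

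Throughout, $C$ denotes a constant depending only on $\gamma$ and $A$, and $C_p$
may also depend on $p$. \emph{Neither depends on $\lambda$, $N$, $u_0$ or $v_0$.}

\subsection{Solutions and the Markovian Setting}\label{sec:wp}

The only fact taken from \cite{GMR} is the well-posedness statement which defines
the Markov semigroup in Theorem~\ref{thm:main}, namely
\cite[Proposition 2.6]{GMR}. It says that for $u_0,f\in H^2$ and
$\sigma\in\bH^2$, on any stochastic basis, \eqref{eq:kdv} has a pathwise unique
adapted solution in $C([0,\infty);H^2)$, and that $u(t)$ depends almost surely
continuously on $(u_0,f)\in H^2\times H^2$. As usual, it follows that the law of
the solution is determined by the data. It also follows that the equation can be
started at a finite stopping time $\tau$, with an $\mathcal{F}_\tau$-measurable
initial state and force.

We use two standard facts of ergodic theory for this Feller semigroup
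\cite{DZ96,Hai08}. First, every invariant probability measure is a mixture of
ergodic ones. Second (Birkhoff's theorem), if $\mu$ is ergodic and $\phi$ is
bounded and measurable, then for $\mu$-almost every $u_0$ the solution of
\eqref{eq:kdv} satisfies
\begin{align}\label{eq:Birkhoff}
  \lim_{t\to\infty}\frac1t\int_0^t\phi(u(s))\,ds=\int_{H^2}\phi\,d\mu
  \qquad\text{almost surely.}
\end{align}

It\^o's formula will be applied to continuous polynomials of
$(u,v)\in L^2\times L^2$. To justify this, apply the finite-dimensional formula
to $(P_Mu,P_Mv)$ and let $M\to\infty$. All terms of \eqref{eq:pair} other than
$D^3u$ and $D^3v$ lie in $L^2$, so their contributions converge. The operator
$D^3$ commutes with $P_M$. Its contribution is either zero or is given by one of
the identities \eqref{eq:G:airy}, \eqref{eq:cubic:airy} below, whose right-hand
sides are continuous on $H^2$.

\section{Lyapunov Estimates for the Nudged Pair}\label{sec:Lyapunov}

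Fix an integer $\lambda\ge1$, to be chosen in Section~\ref{sec:FP}, and set
\[
  N=\lambda^2,\qquad P=P_N,\qquad q=\frac{u+v}2,\qquad r=\frac{u-v}2,\qquad
  K=1+\|q\|^2+\|r\|^2 .
\]
In these variables \eqref{eq:pair} reads
\begin{align}
  dq+\bigl(D^3q+\tfrac12D(q^2+r^2)+\gamma q\bigr)dt&=f\,dt+\sigma\,dW,
  \label{eq:q}\\
  \partial_tr+D^3r+D(qr)+\gamma r&=g.\label{eq:r}
\end{align}
Our control is a piecewise constant approximation of $-\lambda Pr$. With such a
control, no existence theory beyond Section~\ref{sec:wp} is needed.

\begin{Prop}\label{prop:Lyapunov}
There is an adapted, piecewise constant process $g$ with values in $PL^2$ such
that \eqref{eq:pair} has a global solution, continuous in $H^2$, and
\begin{align}\label{eq:control}
  g=-\lambda Pr+\rho,\qquad \|\rho(t)\|\le\lambda^{-1}e^{-\gamma t}.
\end{align}
Moreover, almost surely,
\begin{align}\label{eq:average}
  \limsup_{t\to\infty}\frac1t\int_0^t\bigl(K^3+\|uv\|^2\bigr)ds\le C\sqrt\lambda .
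\end{align}
\end{Prop}

The proof occupies the next two subsections.

\subsection{The $L^2$ Balance and the Control}

Since $K=1+\frac12(\|u\|^2+\|v\|^2)$, as long as \eqref{eq:control} holds we have
\begin{align}\label{eq:K}
\begin{split}
  dK&=\bigl(-2\gamma(K-1)+2\lb f,q\rb+\|\sigma\|^2+2\lb g,r\rb\bigr)dt
      +2\lb q,\sigma\rb\,dW\\
    &\le\bigl(C-\gamma K-2\lambda\|Pr\|^2\bigr)dt+2\lb q,\sigma\rb\,dW .
\end{split}
\end{align}

To construct $g$, let $t_0=0$. Given the solution up to $t_n$, continue it with
the constant control $g=-\lambda Pr(t_n)$ until
\[
  t_{n+1}=(t_n+1)\wedge
  \inf\bigl\{t>t_n:\lambda^2\|Pr(t)-Pr(t_n)\|\ge e^{-\gamma t}\bigr\}.
\]
Then \eqref{eq:control} holds up to $t_\infty=\sup_nt_n$. Fix $T>0$. By
\eqref{eq:K}, each process $K(t\wedge t_n)+C(T-t\wedge t_n)$ is a nonnegative
supermartingale on $[0,T]$. The maximal inequality is uniform in $n$, so $K$ is
almost surely bounded on $[0,T\wedge t_\infty)$. By \eqref{eq:r}, $Pr$ is then
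Lipschitz on this interval. If $t_\infty<T$, we would have both
$t_{n+1}-t_n\to0$ and $\lambda^2\|Pr(t_{n+1})-Pr(t_n)\|\ge e^{-\gamma T}$ for
large $n$, which is impossible. Hence $t_\infty=\infty$ almost surely.

Next, for any integer $p\ge1$, It\^o's formula, \eqref{eq:K} and $K\ge1$ give
\begin{align}\label{eq:Kp}
  dK^p\le\Bigl(C_p-\frac\gamma2K^p-2\lambda\|Pr\|^2\Bigr)dt
  +2pK^{p-1}\lb q,\sigma\rb\,dW .
\end{align}
By localization, $\sup_t\E K(t)^p<\infty$ for every $p$. Consequently, any
stochastic integral $M(t)=\int_0^tb\,dW$ with $|b|_{\ell^2}\le C_pK^p$ for some
$p$ satisfies $\E M(t)^2=O(t)$. Doob's inequality on the intervals $[0,2^n]$ and
the Borel-Cantelli lemma then show that
\begin{align}\label{eq:LLN}
  M(t)/t\to0\qquad\text{almost surely.}
\end{align}
Integrating \eqref{eq:Kp} with $p=3$, we conclude that almost surely
\begin{align}\label{eq:L2:average}
  \limsup_{t\to\infty}\frac1t\Bigl(K(t)^3
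  +\int_0^t\bigl(K^3+\lambda\|Pr\|^2\bigr)ds\Bigr)\le C .
\end{align}

\subsection{A Quartic Functional: Proof of \eqref{eq:average}}\label{sec:L4}

For integers with $a+b+c+d=0$, let
\[
  \Omega=a^3+b^3+c^3+d^3=-3(a+b)(b+c)(c+a).
\]
Define a real, symmetric, four-linear form by
\[
  G(y^1,y^2,y^3,y^4)=\sum_{\substack{a+b+c+d=0\\ \Omega\ne0}}
  \frac{y^1_a\,y^2_b\,y^3_c\,y^4_d}{i\Omega},
\]
and abbreviate $G(y)=G(y,y,y,y)$.

\begin{Lem}\label{lem:G}
We have
\begin{align}\label{eq:G:bound}
  |G(y^1,y^2,y^3,y^4)|\le2\|y^1\|\,\|y^2\|\,\|y^3\|\,\|D^{-1}y^4\| .
\end{align}
Moreover, for a real trigonometric polynomial $y$,
\begin{align}\label{eq:G:airy}
  4G(y,y,y,-D^3y)=\|y\|_4^4-S(y),
\end{align}
where $S$ is a continuous quartic form on $L^2$ with $|S(y)|\le3\|y\|^4$.
\end{Lem}

\begin{proof}
Put $l=a+b$, $m=b+c$, $n=c+a$. Then $l+m+n=-2d$, so when $\Omega\ne0$,
\[
  \Bigl|\frac d\Omega\Bigr|=\frac{|l+m+n|}{6|lmn|}
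  \le\frac16\Bigl(\frac1{|mn|}+\frac1{|nl|}+\frac1{|lm|}\Bigr).
\]
For fixed $d$, any two of $l,m,n$ determine $(a,b,c)$. Hence the $\ell^2$ norm of
$d/\Omega$ over the admissible triples $(a,b,c)$ is at most
$\frac16\cdot3\cdot\frac{\pi^2}3<2$. Writing $|y^4_d|=|d|\,|(D^{-1}y^4)_d|$ and
applying the Cauchy-Schwarz inequality in $(a,b,c)$ gives \eqref{eq:G:bound}.

The Fourier coefficients of $-D^3y$ are $ik^3y_k$. By symmetry, the left side of
\eqref{eq:G:airy} is therefore the sum of $y_ay_by_cy_d$ over $a+b+c+d=0$ with
$\Omega\ne0$. The sum over all such quadruples is $\|y\|_4^4$. Each omitted term
has $l=0$, $m=0$ or $n=0$, and each of these three families has absolute sum
$\|y\|^4$.
\end{proof}

Let $y$ be $u$ or $v$, so that $\|y\|^2\le2K$. It\^o's formula and
\eqref{eq:G:airy} yield
\begin{align*}
  dG(y)=\Bigl(&\|y\|_4^4-S(y)-2G(y,y,y,D(y^2))+4G(y,y,y,f\pm g-\gamma y)\\
  &+6\sum_jG(y,y,\sigma_j,\sigma_j)\Bigr)dt+dM,
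  \qquad dM=4\sum_jG(y,y,y,\sigma_j)\,dW_j .
\end{align*}
By \eqref{eq:G:bound}, the nonlinear term satisfies
\[
  2|G(y,y,y,D(y^2))|\le4\|y\|^3\|y\|_4^2\le\tfrac12\|y\|_4^4+8\|y\|^6 .
\]
By \eqref{eq:G:bound} and \eqref{eq:control}, the control contributes at most
\[
  CK^{3/2}\bigl(\lambda\|Pr\|+1\bigr)
  \le C\sqrt\lambda\,\bigl(K^3+\lambda\|Pr\|^2\bigr).
\]
The remaining error terms, and $G(y)$ itself, are bounded by $CK^3$. Thus
\[
  \frac12\int_0^t\|y\|_4^4\,ds\le CK(0)^3+CK(t)^3
  +C\sqrt\lambda\int_0^t\bigl(K^3+\lambda\|Pr\|^2\bigr)ds-M(t).
\]
Now divide by $t$, and use \eqref{eq:LLN}, \eqref{eq:L2:average} and
$2\|uv\|^2\le\|u\|_4^4+\|v\|_4^4$. This proves \eqref{eq:average} and completes
the proof of Proposition~\ref{prop:Lyapunov}.\qed

\section{The Foias-Prodi Estimate}\label{sec:FP}

Let $g,u,v$ be given by Proposition~\ref{prop:Lyapunov}. Set $z=D^{-1}r$ and
\begin{align}\label{eq:E}
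  \En=\|r\|^2-\frac13\int qz^2+K\|z\|^2+e^{-2\gamma t}.
\end{align}
The third term makes $\En$ coercive. Indeed, by \eqref{eq:primitive}, every
$y\in L^2$ satisfies
\begin{align}\label{eq:coercive}
  \frac13\Bigl|\int q(D^{-1}y)^2\Bigr|\le\frac23\sqrt K\,\|y\|\,\|D^{-1}y\|
  \le\frac13\bigl(\|y\|^2+K\|D^{-1}y\|^2\bigr),
\end{align}
so that
\begin{align}\label{eq:E:lower}
  \En\ge\tfrac23\bigl(\|r\|^2+K\|z\|^2\bigr)+e^{-2\gamma t}>0 .
\end{align}
The last term in \eqref{eq:E} serves to absorb the error $\rho$ in
\eqref{eq:control}.

\begin{Prop}\label{prop:E}
Let $\Theta=\|uv\|+K^{3/2}$. There is an adapted process $b$ with
$|b|_{\ell^2}\le C$ such that
\begin{align}\label{eq:E:evol}
  d\En\le\Bigl(-2\gamma+\frac{C\Theta^2}\lambda\Bigr)\En\,dt+\En\,b\,dW .
\end{align}
\end{Prop}

Theorem~\ref{thm:FP} follows quickly from this inequality.

\begin{proof}[Proof of Theorem~\ref{thm:FP}]
The It\^o correction for the logarithm is nonpositive, so
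\[
  \log\En(t)\le\log\En(0)-2\gamma t+\frac C\lambda\int_0^t\Theta^2\,ds
  +\int_0^tb\,dW .
\]
By \eqref{eq:average} and \eqref{eq:LLN}, almost surely
\[
  \limsup_{t\to\infty}\frac1t\log\En(t)\le-2\gamma+\frac C{\sqrt\lambda}.
\]
Choose $\lambda=\lambda(\gamma,A)$ so large that $C/\sqrt\lambda\le\gamma$. This
fixes $N=\lambda^2$. By \eqref{eq:control} and \eqref{eq:E:lower} we have
$\|u-v\|^2+\|g\|^2\le C\lambda^2\En$, and \eqref{eq:FP} follows.
\end{proof}

It remains to prove Proposition~\ref{prop:E}.

\subsection{Time Evolution of the Modified Energy}

Applying $D^{-1}$ to \eqref{eq:r} gives
\[
  \partial_tz+D^3z+qr-\lb q,r\rb+\gamma z=D^{-1}g .
\]
The basic cancellation is the following identity, obtained by integrating by
parts:
\begin{align}\label{eq:cubic:airy}
  -\int(D^3q)z^2-2\int qzD^3z=\int q\bigl(D^3(z^2)-2zD^3z\bigr)
  =6\int q\,Dz\,D^2z=-3\int(Dq)r^2 .
\end{align}
The nonlinear terms in the equations for $q$ and $z$ contribute
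\[
  \int(q^2+r^2)zr-2\int q^2zr+2\lb q,r\rb\lb q,z\rb
\]
to the evolution of $\int qz^2$. Since $q^2-r^2=uv$, and since $r$ and $z$ have
no martingale part, we obtain
\begin{align*}
  \frac d{dt}\|r\|^2&=-\int(Dq)r^2-2\gamma\|r\|^2+2\lb r,g\rb,\\
  \frac d{dt}\|z\|^2&=-2\int qzr-2\gamma\|z\|^2+2\lb z,D^{-1}g\rb,\\
  d\int qz^2&=\Bigl(-3\int(Dq)r^2-\int uvzr+2\lb q,r\rb\lb q,z\rb\\
  &\qquad+\int(f-3\gamma q)z^2+2\int qzD^{-1}g\Bigr)dt+\lb z^2,\sigma\rb\,dW .
\end{align*}
In the combination \eqref{eq:E} the two terms $\int(Dq)r^2$ cancel. The drift of
$K$ is at most $C$ by \eqref{eq:K}, and therefore
\begin{align}\label{eq:E:identity}
  d\En\le\bigl(-2\gamma\En+R+L(g)\bigr)dt
  +\bigl\lb2\|z\|^2q-\tfrac13z^2,\sigma\bigr\rb\,dW,
\end{align}
where
\begin{align*}
  R&=\frac13\int uvzr-2K\int qzr-\frac23\lb q,r\rb\lb q,z\rb
     +\frac13\int(\gamma q-f)z^2+C\|z\|^2,\\
  L(g)&=2\lb r,g\rb-\frac23\int qzD^{-1}g+2K\lb z,D^{-1}g\rb .
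\end{align*}

\subsection{Proof of Proposition~\ref{prop:E}}

We estimate the three error terms in \eqref{eq:E:identity}.

\emph{The remainder.} By H\"older's inequality and
$\|z\|\le\min\{\|z\|_\infty,\|r\|\}$, each term of $R$ is bounded by
$C\Theta\|z\|_\infty\|r\|$. Since $N=\lambda^2$, \eqref{eq:primitive} gives
$\|z\|_\infty\le2\|Pr\|+2\lambda^{-1}\|r\|$. Young's inequality and $\Theta\ge1$
then yield
\begin{align}\label{eq:R}
  |R|\le\lambda\|Pr\|^2+\frac{C\Theta^2}\lambda\|r\|^2 .
\end{align}

\emph{The control.} We have $L(g)=L(-\lambda Pr)+L(\rho)$. Using
\eqref{eq:coercive} with $y=Pr$, and then \eqref{eq:primitive}, we find
\begin{align}\label{eq:L}
\begin{split}
  L(-\lambda Pr)&=-2\lambda\Bigl(\|Pr\|^2-\frac13\int q(Pz)^2+K\|Pz\|^2\Bigr)
  +\frac{2\lambda}3\int q\,(z-Pz)\,Pz\\
  &\le-\frac43\lambda\|Pr\|^2+\frac{4\lambda}{3N}\sqrt K\,\|r\|^2 .
\end{split}
\end{align}
By \eqref{eq:primitive} and \eqref{eq:control},
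\begin{align}\label{eq:L:rho}
  |L(\rho)|\le CK\|r\|\,\|\rho\|
  \le\frac{CK}\lambda\bigl(\|r\|^2+e^{-2\gamma t}\bigr).
\end{align}
Adding \eqref{eq:R}--\eqref{eq:L:rho} and using $N=\lambda^2$ and
\eqref{eq:E:lower}, we get $R+L(g)\le C\lambda^{-1}\Theta^2\En$.

\emph{The noise.} The coefficient of $dW$ in \eqref{eq:E:identity} has $\ell^2$
norm at most
\[
  \|\sigma\|\bigl(2\sqrt K\,\|z\|^2+\tfrac13\|z\|_\infty\|z\|\bigr)\le C\En .
\]
It is thus of the form $\En b$ with $|b|_{\ell^2}\le C$. This proves
\eqref{eq:E:evol}.\qed

\section{Unique Ergodicity with Arbitrary Damping}\label{sec:unique}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By ergodic decomposition it suffices to show that any two ergodic invariant
measures $\mu$ and $\nu$ coincide. Let $\phi:H^2\to\R$ be bounded, and Lipschitz
for the $L^2$ norm. Choose $u_0\in H^2$ for which \eqref{eq:Birkhoff} holds with
$\mu$, and $v_0\in H^2$ for which it holds with $\nu$. Let $g,u,v$ be given by
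Theorem~\ref{thm:FP} for these initial states.

We claim that the controlled process $u$ still satisfies \eqref{eq:Birkhoff}.
The space $P_NL^2$ is finite-dimensional and is contained in
$\mathcal{R}(\sigma)$, so $\sigma$ has a bounded right inverse
$\sigma^{-1}:P_NL^2\to\ell^2$. Put $h=\sigma^{-1}g$ and, for $n\ge1$,
\[
  \tau_n=\inf\Bigl\{t\ge0:\int_0^t|h|_{\ell^2}^2\,ds\ge n\Bigr\},\qquad
  W^n(t)=W(t)+\int_0^{t\wedge\tau_n}h\,ds .
\]
Since $\int_0^{\tau_n}|h|_{\ell^2}^2\,ds\le n$, Novikov's condition holds on the
whole half-line. By Girsanov's theorem \cite[Chapter VIII]{RY99}, $W^n$ is a
sequence of independent standard Brownian motions under a probability measure
equivalent to $\Prb$. Let $u^n$ be the solution of \eqref{eq:kdv} starting from
$u_0$ and driven by $W^n$. It satisfies \eqref{eq:Birkhoff} almost surely under
the new measure, and hence under $\Prb$.

Up to time $\tau_n$, the processes $u$ and $u^n$ solve the same equation, so
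\[
  \frac d{dt}\|u-u^n\|^2\le\|Du\|_\infty\|u-u^n\|^2 .
\]
By Gronwall's lemma they coincide up to $\tau_n$. Finally, \eqref{eq:FP} gives
$\int_0^\infty|h|_{\ell^2}^2\,ds<\infty$, so almost surely $\tau_n=\infty$ for
some $n$. This proves the claim.

The same argument, with $-h$ in place of $h$, shows that the time averages of
$\phi(v)$ converge almost surely to $\int\phi\,d\nu$. By \eqref{eq:FP},
$\phi(u(t))-\phi(v(t))\to0$ almost surely. Therefore
\[
  \int_{H^2}\phi\,d\mu=\int_{H^2}\phi\,d\nu .
\]
This applies to every bounded Lipschitz function of finitely many Fourier
coefficients. These coefficients generate the Borel $\sigma$-algebra of $H^2$,
and so $\mu=\nu$.
\end{proof}

\begin{footnotesize}
\begin{thebibliography}{CKSTT03}

\bibitem[AOT14]{AOT14}
A.~Azouani, E.~Olson and E.S.~Titi, \emph{Continuous data assimilation using
general interpolant observables}, J. Nonlinear Sci. \textbf{24} (2014), 277--304.

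\bibitem[BIT11]{BIT11}
A.V.~Babin, A.A.~Ilyin and E.S.~Titi, \emph{On the regularization mechanism for
the periodic Korteweg-de Vries equation}, Comm. Pure Appl. Math. \textbf{64}
(2011), 591--648.

\bibitem[Bou93]{Bou93}
J.~Bourgain, \emph{Fourier transform restriction phenomena for certain lattice
subsets and applications to nonlinear evolution equations, II}, Geom. Funct.
Anal. \textbf{3} (1993), 209--262.

\bibitem[CFMV24]{CFMV24}
E.~Carlson, A.~Farhat, V.R.~Martinez and C.~Victor, \emph{Determining modes,
state reconstruction, and intertwinement: a synchronization framework},
arXiv:2408.01064.

\bibitem[CKSTT03]{CKSTT03}
J.~Colliander, M.~Keel, G.~Staffilani, H.~Takaoka and T.~Tao, \emph{Sharp global
well-posedness for KdV and modified KdV on $\R$ and $\T$}, J. Amer. Math. Soc.
\textbf{16} (2003), 705--749.

\bibitem[CXZZ26]{CXZZ26}
Y.~Chen, S.~Xiang, Z.~Zhang and J.-C.~Zhao, \emph{Exponential mixing for
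Korteweg-de Vries equation with localized noise}, arXiv:2608.01863.

\bibitem[DO05]{DO05}
A.~Debussche and C.~Odasso, \emph{Ergodicity for a weakly damped stochastic
non-linear Schr\"odinger equation}, J. Evol. Equ. \textbf{5} (2005), 317--356.

\bibitem[DZ96]{DZ96}
G.~Da Prato and J.~Zabczyk, \emph{Ergodicity for infinite-dimensional systems},
Cambridge University Press, 1996.

\bibitem[ET13]{ET13}
M.B.~Erdo\u{g}an and N.~Tzirakis, \emph{Global smoothing for the periodic KdV
evolution}, Int. Math. Res. Not. (2013), no.~20, 4589--4614.

\bibitem[FP67]{FP67}
C.~Foias and G.~Prodi, \emph{Sur le comportement global des solutions
non-stationnaires des \'equations de Navier-Stokes en dimension 2}, Rend. Sem.
Mat. Univ. Padova \textbf{39} (1967), 1--34.

\bibitem[Ghi88]{Ghi88}
J.-M.~Ghidaglia, \emph{Weakly damped forced Korteweg-de Vries equations behave as
a finite dimensional dynamical system in the long time}, J. Differential
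Equations \textbf{74} (1988), 369--390.

\bibitem[GHMR17]{GHMR17}
N.~Glatt-Holtz, J.C.~Mattingly and G.~Richards, \emph{On unique ergodicity in
nonlinear stochastic partial differential equations}, J. Stat. Phys.
\textbf{166} (2017), 618--649.

\bibitem[GMR21]{GMR}
N.E.~Glatt-Holtz, V.R.~Martinez and G.H.~Richards, \emph{On the long-time
statistical behavior of smooth solutions of the weakly damped,
stochastically-driven KdV equation}, arXiv:2103.12942. Numbering refers to the
version of October 2024.

\bibitem[GOSW26]{GOSW26}
D.~Greco, T.~Oh, P.~Sosoe and Y.~Wang, \emph{Normal form approach to
unconditional well-posedness of the periodic stochastic Korteweg-de Vries
equation with an additive noise}, arXiv:2610.29935.

\bibitem[Hai02]{Hai02}
M.~Hairer, \emph{Exponential mixing properties of stochastic PDEs through
asymptotic coupling}, Probab. Theory Related Fields \textbf{124} (2002),
345--380.

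\bibitem[Hai08]{Hai08}
M.~Hairer, \emph{Ergodic theory for stochastic PDEs}, lecture notes, 2008.

\bibitem[HMS11]{HMS11}
M.~Hairer, J.C.~Mattingly and M.~Scheutzow, \emph{Asymptotic coupling and a
general form of Harris' theorem with applications to stochastic delay equations},
Probab. Theory Related Fields \textbf{149} (2011), 223--259.

\bibitem[JST17]{JST17}
M.S.~Jolly, T.~Sadigov and E.S.~Titi, \emph{Determining form and data
assimilation algorithm for weakly damped and driven Korteweg-de Vries equation --
Fourier modes case}, Nonlinear Anal. Real World Appl. \textbf{36} (2017),
287--317.

\bibitem[Kwo08]{Kwo08}
S.~Kwon, \emph{On the fifth-order KdV equation: local well-posedness and lack of
uniform continuity of the solution map}, J. Differential Equations \textbf{245}
(2008), 2627--2659.

\bibitem[LLS26]{LLS26}
R.~Liu, K.~Lu and L.~Shi, \emph{Polynomial mixing for the 3D damped cubic
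nonlinear Schr\"odinger equation with degenerate noise}, arXiv:2609.08645.

\bibitem[Mat02]{Mat02}
J.C.~Mattingly, \emph{Exponential convergence for the stochastically forced
Navier-Stokes equations and other partially dissipative dynamics}, Comm. Math.
Phys. \textbf{230} (2002), 421--462.

\bibitem[RY99]{RY99}
D.~Revuz and M.~Yor, \emph{Continuous martingales and Brownian motion}, third
ed., Springer, 1999.

\bibitem[Sha85]{Sha85}
J.~Shatah, \emph{Normal forms and quadratic nonlinear Klein-Gordon equations},
Comm. Pure Appl. Math. \textbf{38} (1985), 685--696.

\end{thebibliography}
\end{footnotesize}

\end{document}
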